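\documentclass[11pt]{article}
\usepackage{hyperref}
\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\PPA}{\mathsf{PPA}}
\newcommand{\Tri}{\textsc{Color-Triangles}}
\newcommand{\Four}{\textsc{Strong-4-Color}}

\begin{document}

\title{{\bf The Strong Coloring Conjecture for Graphs of Maximum Degree Two}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $G$ be a graph of maximum degree at most two whose vertices are split into parts of size at most four. We prove that $G$ has a proper $4$-coloring in which no color is repeated inside a part. Equivalently, the union of a family of disjoint cycles and a family of disjoint copies of $K_4$ is always $4$-colorable. This solves the `cycles plus $K_4$'s' problem and confirms the Strong Coloring Conjecture for $\Delta=2$, its first nontrivial case. The previous bound was five colors, and four is optimal.
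It follows that for every vertex partition of such a graph, the vertices can be divided into four independent sets that share each part as evenly as possible.
The proof is a polynomial-time reduction to the `cycle plus triangles' theorem of Fleischner and Stiebitz.
\end{abstract}

\section{Introduction}

Take a cycle of length $3n$, divide its vertices into triples, and turn each triple into a triangle. Du, Hsu, and Hwang~\cite{DHH93} predicted that the resulting graph always has $n$ independent vertices, and Erd\H{o}s~\cite{Erdos90} asked whether three colors always suffice to color it. Both questions were answered by Fleischner and Stiebitz, with the polynomial method of Alon and Tarsi~\cite{AT92}. Other proofs are due to Sachs~\cite{Sachs93} and to Petrov~\cite{Petrov17}.

\begin{theorem}[\cite{FS92}]\label{thm:FS}
If a graph on $3n$ vertices is the edge-disjoint union of a Hamilton cycle and $n$ vertex-disjoint triangles, then it is $3$-colorable.
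\end{theorem}

This theorem belongs to the theory of strong colorings, introduced by Alon~\cite{Alon88,Alon92} and by Fellows~\cite{Fellows90}. Call a set of colored vertices {\em rainbow} if their colors are distinct. We say that a graph is {\em strongly $k$-colorable} if, for every partition of its vertices into parts of size at most $k$, it has a proper $k$-coloring in which all the parts are rainbow. (It is also common to require parts of size exactly $k$. This makes no difference for the class of all graphs with a given degree bound, since isolated vertices can be added.)

The main problem in the area is the {\em Strong Coloring Conjecture}, which asserts that every graph of maximum degree at most $\Delta \geq 1$ is strongly $2\Delta$-colorable; see Aharoni, Berger, and Ziv~\cite{ABZ07}, who proved its fractional version. The bound would be sharp, as is seen by taking the two sides of $K_{\Delta,\Delta}$ as the parts. Alon~\cite{Alon92} showed that a number of colors linear in $\Delta$ is enough. Haxell lowered it to $3\Delta-1$ for all $\Delta$~\cite{Haxell04} and to $(\frac{11}{4}+o(1)) \cdot \Delta$ for large $\Delta$~\cite{Haxell08}. Lo and Sanhueza-Matamala~\cite{LS19} obtained $(2+o(1)) \cdot \Delta$ when $\Delta$ is linear in the number of vertices.

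For $\Delta=1$ the conjecture says that a union of two matchings is bipartite. To the best of our knowledge, it was not known for any larger $\Delta$. The case $\Delta=2$, in which Haxell's bound gives five colors, is called the {\em `cycles plus $K_4$'s' problem}. Several special cases have been settled. When all the cycles are even, the graph is a union of two matchings, and one can halve the parts twice~\cite{Alon92}. Pei~\cite{Pei08} handled graphs whose cycles all have length at least four, by choosing one color class that meets every cycle and applying Theorem~\ref{thm:FS} to the rest. McDonald and Puleo~\cite{MP22} proved the statement for graphs with at most three triangles, and for graphs with at most one odd cycle of length greater than three. Dalal, McDonald, and Shan~\cite{DMS24} reduced the general case to a $3$-coloring problem on unions of triangles and short paths. The difficulty left by these works is a graph with many triangles and many longer odd cycles.

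Strong colorings can also be read as statements on fair division, since each color class is an independent set that receives its exact share of every part. Fair representation by independent sets was developed by Aharoni et al.~\cite{AABCKLZ17} and by Alishahi and Meunier~\cite{AM17}. Its computational side was taken up by Haviv~\cite{Haviv20}, who showed that finding a fair independent set in a cycle is $\PPA$-complete. That work was prompted by the search for efficient algorithms for Theorem~\ref{thm:FS} and its extensions (see~\cite{FS97,Alon02}). For the extension to arbitrary graphs of maximum degree two, even the existence of the desired coloring was open.

\subsection{Our Contribution}

We solve the `cycles plus $K_4$'s' problem.

\begin{theorem}\label{thm:main}
Every graph of maximum degree at most two is strongly $4$-colorable.
\end{theorem}
\noindent
Four colors are necessary already for a $4$-cycle whose two pairs of opposite vertices are the parts.

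The theorem gives a fair splitting for parts of any size. In contrast to the results of~\cite{AABCKLZ17,AM17} for a path or a cycle, it allows any number of cycles and leaves no vertex uncovered.

\begin{theorem}\label{thm:fair}
Let $G$ be a graph of maximum degree at most two, and let $V_1,\ldots,V_m$ partition its vertices. Then the vertices of $G$ can be partitioned into independent sets $S_1,S_2,S_3,S_4$ such that
\[ \big\lfloor \tfrac{1}{4} \cdot |V_i| \big\rfloor \leq |S_j \cap V_i| \leq \big\lceil \tfrac{1}{4} \cdot |V_i| \big\rceil \qquad \mbox{for all } i \in [m] \mbox{ and } j \in [4]. \]
\end{theorem}

Apart from Theorem~\ref{thm:FS}, all the ingredients of the proof are efficient. To state this precisely, we name the two search problems involved.

\begin{definition}[The Search Problems]
The problem $\Tri$ asks for a proper $3$-coloring of a graph given as the edge-disjoint union of a Hamilton cycle and vertex-disjoint triangles that cover its vertices.
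The problem $\Four$ takes a graph of maximum degree at most two and a partition of its vertices into parts of size at most four, and asks for a proper $4$-coloring in which all the parts are rainbow.
\end{definition}

\begin{theorem}\label{thm:reduction}
$\Four$ can be solved in deterministic polynomial time with at most two calls to an oracle for $\Tri$.
\end{theorem}
\noindent
We do not determine the complexity of $\Tri$, and we do not know whether the oracle can be dispensed with. It is also natural to ask whether Theorem~\ref{thm:main} holds for list colorings. Our proof relies on a color that is available at all vertices.

\subsection{Overview of Proofs}

We start from the plan of Pei~\cite{Pei08}, which is also followed in~\cite{MP22}. Give color $4$ to an independent set that has one vertex in each part and meets every cycle. What remains is a union of paths whose vertices are divided into triples, and Theorem~\ref{thm:FS} colors it with three colors. In this plan each part breaks at most one cycle. It therefore cannot work when there are more cycles than parts, and this happens when triangles are plentiful.

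We let some parts break {\em two} cycles. Consider a part $\{x,a,p,q\}$ in which $x$ receives color $4$, and suppose that $p$ and $q$ are each adjacent to a vertex of color $4$. Let $p'$ and $q'$ be their other neighbors. We remove $a$, $p$, and $q$ from the $3$-coloring problem and add the edge $p'q'$. Any $3$-coloring of the rest extends to the removed vertices. Indeed, $a$ has only two neighbors, so some color is available for it, and $p$ and $q$ can share the two remaining colors because $p'$ and $q'$ are colored differently. Both the cycle through $x$ and the cycle through $a$ have now been broken. The neighbor of $p$ or $q$ need not actually have color $4$: it may instead be a removed vertex that is colored later.

The main step, carried out in Section~\ref{sec:scheme}, is to arrange enough of these parts at once. We record the arrangement in a structure called a {\em scheme}, and show by an augmenting path argument that a scheme can always be made to break one more cycle. The key is to allow at most one vertex of each cycle to play the role of $p$ or $q$. This keeps the added edges from closing new cycles, and it lets the point at which a cycle is broken slide to an adjacent vertex without damaging the scheme. A counting argument then finds a part that can take on a second cycle.

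The counting requires that no part contain two vertices at distance at most two. In Section~\ref{sec:prelim} we show that such pairs can be eliminated. The coloring is assembled in Section~\ref{sec:coloring}.

\section{Separated Instances}\label{sec:prelim}

All graphs are finite and simple. An {\em instance} is a pair $(G,\calP)$, where $G$ is a graph of maximum degree at most two and $\calP$ is a partition of $V(G)$ into sets of size exactly four, called {\em parts}. A {\em solution} is a proper coloring $c: V(G) \to [4]$ in which all the parts are rainbow. Every cycle of $G$ is a connected component, so distinct cycles are vertex-disjoint and no edge joins them.

\subsection{Two Tools}

A {\em linear forest} is a disjoint union of paths, where a single vertex counts as a path. We use Theorem~\ref{thm:FS} in the following standard form.

\begin{lemma}\label{lem:forest}
For every linear forest and every partition of its vertices into triples, there is a proper $3$-coloring in which all the triples are rainbow. It can be found in polynomial time with at most one call to $\Tri$.
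\end{lemma}

\begin{proof}
Assume that the forest is nonempty. Delete the edges that lie inside triples, which does not affect the required colorings, and let $Q_1,\ldots,Q_r$ be the paths that remain. For each $i \in [r]$, create two new triples $\{y_1,y_2,y_3\}$ and $\{z_1,z_2,z_3\}$, and connect the last vertex of $Q_i$ to the first vertex of $Q_{i+1}$ through the path $y_1z_1y_2z_2y_3z_3$, with indices taken modulo $r$. We obtain a cycle through all the vertices with no edge inside a triple. Now apply Theorem~\ref{thm:FS}.
\end{proof}

\begin{lemma}\label{lem:two}
Suppose that two vertices $u$ and $v$ each have at most one forbidden color, and that they do not have the same forbidden color. Then any two distinct colors $\alpha,\beta$ can be assigned bijectively to $u$ and $v$ so that neither vertex receives its forbidden color.
\end{lemma}

\begin{proof}
Give $\alpha$ to $u$ and $\beta$ to $v$, unless $\alpha$ is forbidden for $u$ or $\beta$ is forbidden for $v$. In either of these cases, $\beta$ is allowed for $u$ and $\alpha$ is allowed for $v$.
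\end{proof}

\subsection{Eliminating Close Pairs}

\begin{definition}
An instance is {\em separated} if no two vertices of the same part are adjacent or have a common neighbor.
\end{definition}

\begin{lemma}\label{lem:separate}
From an instance $(G,\calP)$ that is not separated, one can construct in polynomial time an instance $(G',\calP')$ with $|V(G')|+|E(G')| < |V(G)|+|E(G)|$, such that every solution of $(G',\calP')$ can be converted in polynomial time into a solution of $(G,\calP)$.
\end{lemma}

\begin{proof}
An edge inside a part can be deleted without changing the solutions, so assume that there is no such edge. Then there is a part $N=\{u,v,a,b\}$ in which $u$ and $v$ have a common neighbor $w$. Note that $w \notin N$ and that $u$ and $v$ are the only neighbors of $w$.

\medskip
\noindent{\bf Case 1: $w$ is the only common neighbor of $u$ and $v$.}
Let $u'$ and $v'$ denote the neighbors of $u$ and $v$ other than $w$, when they exist. They are distinct and lie outside $N$. Obtain $G'$ by deleting $u,v,w,b$ and adding the edge $u'v'$, provided that both vertices exist and are not yet adjacent. The maximum degree remains at most two. Obtain $\calP'$ by discarding $N$ and putting $a$ in place of $w$ in the part that contained $w$.

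Let $c$ be a solution of $(G',\calP')$. Set $c(w)=c(a)$, which makes the original part of $w$ rainbow. Give $b$ a color that differs from $c(a)$ and from the colors of its at most two neighbors. If both $u'$ and $v'$ exist, then $c(u') \neq c(v')$. Hence, by Lemma~\ref{lem:two}, the two colors outside $\{c(a),c(b)\}$ can be given to $u$ and $v$ without a conflict with $u'$ or $v'$. These colors also differ from $c(w)=c(a)$, so we have a solution of $(G,\calP)$.

\medskip
\noindent{\bf Case 2: $u$ and $v$ have a second common neighbor $z$.}
Here $z \notin N$, and $u,w,v,z$ form a $4$-cycle. Obtain $G'$ by deleting this cycle. Obtain $\calP'$ by discarding $N$, putting $a$ in place of $w$, and putting $b$ in place of $z$. (The vertices $w$ and $z$ may belong to the same part.)

Let $c$ be a solution of $(G',\calP')$. Set $c(w)=c(a)$ and $c(z)=c(b)$, which makes all the parts of $\calP$ other than $N$ rainbow. If $c(a)=c(b)$, then recolor $b$, and only $b$, with a color that differs from $c(a)$ and from the colors of its neighbors. In either case we now have $c(a) \neq c(b)$ and $c(w),c(z) \in \{c(a),c(b)\}$. Giving the other two colors to $u$ and $v$ completes a solution of $(G,\calP)$.
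\end{proof}

\section{Breaking All the Cycles}\label{sec:scheme}

Throughout this section, $(G,\calP)$ is a separated instance. We first set aside the cycles that can be broken by parts of their own, and then construct a scheme for the others.

\subsection{Schemes}

\begin{lemma}\label{lem:konig}
One can find in polynomial time a partition of the cycles of $G$ into two families $\calA$ and $\calB$, and a family of parts $\calR \subseteq \calP$, with the following properties.
\begin{enumerate}
\item[(a)] Every vertex of a cycle in $\calA$ belongs to a part in $\calR$.
\item[(b)] The parts in $\calR$ can be assigned distinct cycles of $\calA$, with each part meeting its cycle.
\item[(c)] The cycles in $\calB$ can be assigned distinct parts of $\calP \setminus \calR$, with each cycle meeting its part.
\end{enumerate}
\end{lemma}

\begin{proof}
Form the bipartite graph in which a cycle of $G$ is adjacent to the parts that it meets. By K\H{o}nig's theorem, this graph has a matching and a vertex cover of the same size, and both can be found efficiently. Let $\calB$ be the cycles in the cover, let $\calR$ be the parts in the cover, and let $\calA$ be the remaining cycles. Property~(a) holds because $\calB \cup \calR$ is a cover. Every member of the cover is matched to a vertex outside the cover, which gives~(b) and~(c).
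\end{proof}

Fix $\calA$, $\calB$, and $\calR$ as in the lemma.

\begin{definition}[Scheme]\label{def:scheme}
A {\em scheme} declares some of the cycles in $\calA$ to be {\em open}. On each open cycle $C$ it marks one vertex $g(C)$, the {\em gap} of $C$. It may also mark one of the two neighbors of $g(C)$ as the {\em mate} of $C$. Two conditions are required.
\begin{enumerate}
\item[(S1)] Every part in $\calR$ is either {\em light}, meaning that it contains exactly one gap and no mate, or {\em heavy}, meaning that it consists of two gaps and two mates.
\item[(S2)] For every nonempty family $\calZ$ of heavy parts, there is an open cycle that has its gap in a part of $\calZ$ and has no mate in a part of $\calZ$.
\end{enumerate}
\end{definition}
\noindent
In the notation of the overview, a heavy part has gaps $x,a$ and mates $p,q$. Condition~(S2) will supply an order in which to color the heavy parts. By Lemma~\ref{lem:konig}(a) and~(S1), every mate lies in a heavy part.

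\subsection{The Main Lemma}

\begin{lemma}\label{lem:augment}
Given a scheme and a cycle $C_0 \in \calA$ that is not open, one can construct in polynomial time a scheme whose open cycles are $C_0$ and the open cycles of the given scheme.
\end{lemma}

\begin{proof}
We associate with $C_0$ and with each open cycle one or two of its vertices, called its {\em exits}.
\begin{itemize}
\item The exits of $C_0$ are two adjacent vertices of $C_0$, chosen arbitrarily.
\item The exits of an open cycle without a mate are the two neighbors of its gap.
\item The only exit of an open cycle with a mate is the mate.
\end{itemize}
No exit is a gap, and every exit lies in a part of $\calR$. Define a directed graph on $C_0$ and the open cycles, with an arc from $C$ to an open cycle $C'$ whenever an exit of $C$ lies in the same part as $g(C')$. Let $\calD$ be the family of cycles reachable from $C_0$, including $C_0$ itself, and let $\calN$ be the family of parts that contain an exit of a cycle in $\calD$.

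\medskip
\noindent{\bf Finding a light part with three exits.}
Suppose that $\calN$ has $\lambda$ light parts and $\eta$ heavy parts. The cycles in $\calD \setminus \{C_0\}$ are exactly the open cycles whose gaps lie in parts of $\calN$, so
\[ |\calD| = 1+\lambda+2\eta. \]
If a cycle in $\calD$ has a mate, then this mate is an exit and thus lies in a heavy part of $\calN$. Hence at most $2\eta$ cycles in $\calD$ have mates, and at least $\lambda+1$ do not, where $C_0$ is counted among the latter.

The cycles of $\calD$ without mates have at least $2\lambda+2$ exits altogether. These vertices are neither gaps nor mates, so they all lie in the $\lambda$ light parts of $\calN$. Consequently, some light part $N$ contains three of them. Write $N=\{x,v,p,q\}$, where $x$ is its gap. Two exits of the same cycle are adjacent or have a common neighbor. Since the instance is separated, it follows that $v,p,q$ lie on three distinct cycles $C_v,C_p,C_q \in \calD$, none of which has a mate. Choose the names so that, of these three cycles, $C_v$ is nearest to $C_0$ in the directed graph.

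\medskip
\noindent{\bf The augmenting path.}
Let $C_0,C_1,\ldots,C_\ell=C_v$ be a shortest directed path from $C_0$ to $C_v$, where possibly $\ell=0$. For $i \in [\ell]$, let $N_i$ be the part that contains $g(C_i)$, and let $v_i$ be an exit of $C_{i-1}$ in $N_i$. Put $N_{\ell+1}=N$ and $v_{\ell+1}=v$. We need three facts.
\begin{enumerate}
\item[(i)] {\em The cycles $C_p$ and $C_q$ are not on the path. In particular, they are open.}

They differ from $C_\ell$, and their distance from $C_0$ is at least $\ell$.

\item[(ii)] {\em The parts $N_1,\ldots,N_{\ell+1}$ are distinct.}

If $N_i=N_j$ with $i<j\leq \ell$, then there is an arc from $C_{i-1}$ to $C_j$, which shortens the path. If $N_i=N$ with $i \leq \ell$, then $v_i \in \{v,p,q\}$, because $v_i$ is not a gap. So $C_{i-1}$ is one of $C_v,C_p,C_q$, although its distance from $C_0$ is less than $\ell$.

\item[(iii)] {\em For $0 \leq i \leq \ell$, the cycle $C_i$ has a mate if and only if $N_{i+1}$ is heavy, and in that case the mate is $v_{i+1}$.}

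A mate of $C_i$ is its only exit and lies in a heavy part. Conversely, if $N_{i+1}$ is heavy, then its vertex $v_{i+1}$, which lies on $C_i$ and is not a gap, must be the mate of $C_i$.
\end{enumerate}

\medskip
\noindent{\bf The new scheme.}
Open $C_0$ and make the changes listed below. The symbol $g$ and the words light and heavy in this list refer to the old scheme.
\begin{itemize}
\item For $0 \leq i \leq \ell$, the new gap of $C_i$ is $v_{i+1}$.
\item If $i \in [\ell]$ and $N_i$ is heavy, then the new mate of $C_i$ is its old gap $g(C_i)$. The other cycles on the path, including $C_0$, have no mate.
\item The cycles $C_p$ and $C_q$ keep their gaps and receive the mates $p$ and $q$, respectively.
\end{itemize}
By~(i), these instructions are consistent. Each new mate is adjacent to the gap of its cycle, because every exit of an open cycle is a neighbor of its old gap.

We verify~(S1). By~(iii), the only vertices whose roles change are $v_i,g(C_i) \in N_i$ for $i \in [\ell]$, and $v,p,q \in N$. By~(ii), these parts can be examined separately. If $i \in [\ell]$ and $N_i$ was light, then its gap moves from $g(C_i)$ to $v_i$, and it stays light. If $N_i$ was heavy, then the mate $v_i$ becomes a gap and the gap $g(C_i)$ becomes a mate, so it stays heavy. Finally, $N$ becomes heavy, with gaps $x,v$ and mates $p,q$.

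We verify~(S2). Let $\calZ$ be a nonempty family of parts that are heavy in the new scheme. Suppose first that $\calZ$ contains one of $N_1,\ldots,N_{\ell+1}$, and let $N_i$ be the first such part. The new gap of $C_{i-1}$ lies in $N_i$. Its new mate either does not exist or lies in $N_{i-1} \notin \calZ$. So $C_{i-1}$ is a cycle as required.

Suppose now that $\calZ$ contains none of $N_1,\ldots,N_{\ell+1}$. Then no vertex in a part of $\calZ$ has changed its role. In particular, all these parts were heavy before, and the cycle that~(S2) provides for $\calZ$ in the old scheme still has its gap, and has no mate, in a part of $\calZ$.

The construction requires only a breadth-first search in the directed graph, so it takes polynomial time.
\end{proof}

\begin{theorem}\label{thm:scheme}
There is a scheme in which every cycle of $\calA$ is open, and it can be found in polynomial time.
\end{theorem}

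\begin{proof}
For each part in $\calR$, open the cycle assigned to it by Lemma~\ref{lem:konig}(b), and take a vertex that they share as the gap. Mark no mates. All the parts in $\calR$ are then light, so this is a scheme. Apply Lemma~\ref{lem:augment} to the remaining cycles of $\calA$, one at a time.
\end{proof}

\section{From Schemes to Colorings}\label{sec:coloring}

We keep the separated instance $(G,\calP)$ and the families $\calA,\calB,\calR$ of the previous section, and fix a scheme in which all the cycles of $\calA$ are open. We choose the class of color $4$ first and then assign the other three colors.

\subsection{The Fourth Color}

The next lemma deals with the parts outside $\calR$. Transversals that meet every cycle were used in the same way in~\cite{Pei08,MP22}, and the exchange argument below is in the spirit of those works.

\begin{lemma}\label{lem:outside}
There is an independent set of $G$ that consists of one vertex from each part in $\calP \setminus \calR$ and meets every cycle in $\calB$. It can be found in polynomial time with at most one call to $\Tri$.
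\end{lemma}

\begin{proof}
For $C \in \calB$, let $P_C \notin \calR$ be the part assigned to $C$ by Lemma~\ref{lem:konig}(c), and choose a vertex $y_C$ of $C$ in $P_C$. Delete one vertex from each part in $\calP \setminus \calR$, taking care to delete $y_C$ from $P_C$. The resulting triples contain no vertex of a cycle in $\calA$, and they miss a vertex of every cycle in $\calB$. They therefore induce a linear forest. Apply Lemma~\ref{lem:forest} and let $T$ be one of the color classes. It is an independent set with one vertex in each part of $\calP \setminus \calR$.

As long as some cycle $C \in \calB$ is disjoint from $T$, replace the vertex of $T$ in $P_C$ by $y_C$. The set stays independent, because both neighbors of $y_C$ lie on $C$. Since the parts $P_C$ are distinct, a vertex $y_C$ is never removed once it is inserted. So the process stops after at most $|\calB|$ steps.
\end{proof}

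\begin{lemma}\label{lem:order}
One can order the heavy parts as $D_1,\ldots,D_r$ and select a gap $a_j \in D_j$ for every $j \in [r]$, in polynomial time, so that if the cycle through $a_j$ has a mate, then this mate lies in $D_1 \cup \cdots \cup D_{j-1}$.
\end{lemma}

\begin{proof}
Having chosen $D_1,\ldots,D_{j-1}$, apply~(S2) to the family of the remaining heavy parts. Let $a_j$ be the gap of the cycle that it provides, and let $D_j$ be the part that contains $a_j$. If this cycle has a mate, then the mate lies in a heavy part that is not among the remaining ones.
\end{proof}

Let $S$ consist of the set given by Lemma~\ref{lem:outside} together with all the gaps other than $a_1,\ldots,a_r$. Then $S$ has exactly one vertex in every part. It is also independent. Indeed, the gaps lie on distinct cycles of $\calA$, and by Lemma~\ref{lem:konig}(a) these cycles avoid the set given by Lemma~\ref{lem:outside}.

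\subsection{The Other Three Colors}

\begin{theorem}\label{thm:separated}
Every separated instance has a solution. It can be found in polynomial time with at most two calls to $\Tri$.
\end{theorem}

\begin{proof}
Give color $4$ to the vertices of $S$. Let $W$ be the set of vertices that lie neither in $S$ nor in a heavy part. The parts that are not heavy divide $W$ into triples.

The induced subgraph $G[W]$ is a linear forest. To see this, note that every cycle in $\calB$ meets $S$, and that the gap of every cycle in $\calA$ lies in $S$ or in a heavy part.

Let $p$ be the mate of a cycle $C$, and denote by $p'$ the neighbor of $p$ other than $g(C)$. The heavy parts contain only gaps and mates, and no vertex of $C$ other than $g(C)$ can belong to $S$. Hence the vertices of $C$ outside $W$ are exactly $g(C)$ and $p$. As $C$ has at least three vertices, its other vertices form a nonempty path, which is a component of $G[W]$ and has $p'$ as an endpoint.

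Obtain a graph $F$ from $G[W]$ by adding the edge $p'q'$ for every heavy part, where $p$ and $q$ are the two mates in that part. Since a cycle has at most one mate, each new edge joins endpoints of two different paths of $G[W]$, and no path is incident with more than one new edge. So $F$ is a linear forest too. Use Lemma~\ref{lem:forest} to color $F$ properly with the colors $1,2,3$ so that all the triples are rainbow.

It remains to color three vertices in each heavy part. We treat $D_1,\ldots,D_r$ in this order. Let $p$ and $q$ be the mates in $D_j$. First give $a_j$ a color in $\{1,2,3\}$ that does not appear on any of its neighbors in $G$ that are already colored. This is possible because it has only two neighbors. The vertices $p'$ and $q'$ are adjacent in $F$ and thus have different colors. By Lemma~\ref{lem:two}, the two other colors of $\{1,2,3\}$ can be given to $p$ and $q$ so that $p$ differs from $p'$ and $q$ differs from $q'$.

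All the parts are now rainbow, and we check that the ends of every edge of $G$ have different colors. This holds for the edges that meet $S$, because $S$ is independent and is the entire class of color $4$. It holds for the edges inside $W$, because they belong to $F$. It holds by construction for the edge $pp'$ of each mate $p$. Any other edge is incident with some $a_j$, since the neighbor of a mate $p$ other than $p'$ is a gap, and a gap outside $S$ is one of $a_1,\ldots,a_r$. The other end of such an edge is either in $W$ or is the mate of the cycle through $a_j$. In both cases it was colored before $a_j$, in the latter by Lemma~\ref{lem:order}, so $a_j$ received a different color.

All the steps take polynomial time, except for one call to $\Tri$ in Lemma~\ref{lem:outside} and one call for coloring $F$.
\end{proof}

\subsection{Putting It All Together}

Let $G$ be a graph of maximum degree at most two whose vertices are partitioned into parts of size at most four. Add isolated vertices to bring the size of every part to four. Apply Lemma~\ref{lem:separate} repeatedly until the instance is separated. Each application decreases the total number of vertices and edges, so the number of applications is linear. Solve the final instance by Theorem~\ref{thm:separated}, convert the solution back through the reductions, and discard the added vertices. This proves Theorem~\ref{thm:main} and Theorem~\ref{thm:reduction}.

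For Theorem~\ref{thm:fair}, divide each $V_i$ into $\lfloor |V_i|/4 \rfloor$ sets of size four and at most one smaller set, and apply Theorem~\ref{thm:main} to this finer partition. Each color appears exactly once in every set of size four and at most once in the smaller set. The four color classes are therefore the required independent sets.

\end{document}
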